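\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\V}{\hat{\mathcal V}}
\newcommand{\W}{\hat{\mathcal W}}
\newcommand{\M}{\hat{\mathcal M}}
\newcommand{\B}{\mathrm B}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inert}{\mathrm{inert}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\krv}{\mathfrak{krv}_2}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\begin{document}

\title{Double shuffle relations and inertia: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

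\begin{abstract}
Enriquez and Furusho proved that Racinet's double shuffle Lie algebra $\dmr$
(a) acts by special derivations and (b) is stable under the involution exchanging
$0$ and $\infty$. They proved the same for the schemes $\DMR_\mu$ and the Betti
group $\DMR^{\B}$. We give a short, self-contained proof of all these statements.
A telescoping sum shows that a certain bilinear map vanishes on the image of the
harmonic coproduct. A lowest degree argument turns this vanishing into an explicit
identity, which contains both (a) and (b). For the Lie algebra, this shortens an
argument of Ren. For the schemes and the Betti group, it removes the need for
Racinet's torsor theorem, associators and bitorsors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section*{Introduction}

\subsection{Context and motivation}

The multiple zeta values
$$
\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}
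\qquad(n_i\geq1,\ n_r\geq2)
$$
satisfy the associator relations (\cite{Dr}), the regularized double shuffle
relations (\cite{IKZ,R}) and the Kashiwara--Vergne relations (\cite{AT}).
Linearizing these systems gives three Lie algebras, related by
$\mathfrak{grt}_1\subset\dmr\subset\krv$. The first inclusion is due to Furusho
(\cite{F}). Schneps (\cite{S1}) reduced the second to the assertion that $\dmr$
acts by special derivations, which Ecalle had announced in the form of his senary
relation (\cite{Ec}). This assertion now has several proofs.

(a) Enriquez and Furusho (\cite{EF}, Parts 1--4) identify the group $\DMR_0(\kk)$
with the stabilizer of the conjugacy class of a representation by $3\times3$
matrices. They deduce that it preserves inertia and is stable under an involution
$\Theta$. In Part 5 they transfer both results to $\DMR_\mu(\kk)$ and
$\DMR^{\B}(\kk)$. This transfer uses Racinet's torsor theorem (\cite{R}), the
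existence of rational associators (\cite{Dr}), the double shuffle relations for
associators (\cite{F}) and the bitorsor structure of \cite{EF3}.

(b) Schneps (\cite{S2}) and Kawamura (\cite{Ka}) treat the Lie algebra by mould
theory. Kawamura and Maesaka (\cite{KM}) interpret the inertia condition and its
involution, for any $\mu$, through multitangent functions. They use flexion theory
to identify the Kashiwara--Vergne relations with a subsystem of the double shuffle
relations.

(c) Ren (\cite{Ren}) treats the Lie algebra by comparing the shuffle antipode with
the harmonic antipode. This is the simplest earlier proof that we know, and the
closest to ours.

This paper has two aims:

(i) to shorten the proof for the Lie algebra further;

(ii) to give it a form which applies directly to $\DMR_\mu(\kk)$ and
$\DMR^{\B}(\kk)$, so that the whole theorem of \cite{EF} follows from the
definitions.

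We recall these definitions from \cite{EF} in \S\S\ref{sect:inert} and
\ref{sect:ds}, state the results in \S\ref{sect:results}, and compare the proof
with earlier ones in \S\ref{sect:earlier}.

Everywhere, $\kk$ is a commutative $\mathbb Q$-algebra, maps are continuous and
tensor products are completed. We write $(v|w)$ for the coefficient of a word $w$
in a series $v$, and $\Ad_g(v):=gvg^{-1}$.

\subsection{Inertia-preserving elements and their involutions}\label{sect:inert}

\subsubsection{The de Rham side}

Let $\V:=\kk\langle\langle e_0,e_1\rangle\rangle$ and $e_\infty:=-e_0-e_1$. Let $s$
be the involutive automorphism of $\V$ which fixes $e_1$ and exchanges $e_0$ with
$e_\infty$. Let $\mathfrak G\subset\V$ be the set of Lie series with no linear
part, and $\mathcal G:=\exp(\mathfrak G)$.

The coefficients of the Lie series $p*_\mu q:=\mu^{-1}\log(e^{\mu p}e^{\mu q})$ are
polynomials in $\mu$, so it makes sense for every $\mu\in\kk$. It is a group law on
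Lie series, for which the inverse of $p$ is $-p$ and
$p*_\mu q*_\mu(-p)=\Ad_{e^{\mu p}}(q)$. The law $*_0$ is addition.

\begin{defn}\label{def:inert}
(a) $\mathfrak G_\inert$ consists of the $a\in\mathfrak G$ such that
$[a,e_0]+[b,e_\infty]=0$ for some $b\in\mathfrak G$. One sets
$\mathrm{Lie}\Theta(a):=s(b)$.

(b) For $\mu\in\kk$, $\mathcal G^\mu_\inert$ consists of the $g\in\mathcal G$ such
that $\Ad_g(e_0)*_\mu\Ad_h(e_\infty)=e_0+e_\infty$ for some exponential $h$ of a Lie
series. One normalizes $h$ by requiring $\log h$ to have linear part $\mu e_1/2$,
and sets $\Theta^\mu(g):=e^{-\mu e_1/2}s(h)$. For $\mu=0$, one writes
$\mathcal G_\inert$ and $\Theta$.
\end{defn}

Condition (a) says that the derivation $e_0\mapsto[a,e_0]$, $e_1\mapsto0$ is special.

\subsubsection{The Betti side}

Let $\V^{\B}$ be the completed group algebra of the free group on $X_0,X_1$. It
equals $\kk\langle\langle\xi_0,\xi_1\rangle\rangle$, where $\xi_i:=\log X_i$. Let
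$\mathcal G^{\B}$ be the set of exponentials of Lie series in $\xi_0,\xi_1$ with no
linear part. Let $\sigma$ be the involutive automorphism of $\V^{\B}$ given by
$$
\sigma(X_1)=X_1,\qquad
\sigma(X_0)=X_1^{-1/2}(X_1X_0)^{-1}X_1^{1/2}=(X_1^{1/2}X_0X_1^{1/2})^{-1}.
$$

\begin{defn}\label{def:inert:B}
$(\mathcal G^{\B}\rtimes\kk^\times)_\inert$ consists of the pairs
$(g,\lambda)\in\mathcal G^{\B}\times\kk^\times$ such that
$X_1^\lambda\Ad_g(X_0^\lambda)=\Ad_h((X_1X_0)^\lambda)$ for some exponential $h$ of a
Lie series. One normalizes $h$ by requiring $\log h$ to have linear part
$(\lambda-1)\xi_1/2$, and sets
$\Theta^{\B}(g,\lambda):=(X_1^{-\lambda/2}\sigma(h)X_1^{1/2},\lambda)$.
\end{defn}

A Lie series which commutes with a free generator, such as $e_\infty$ or
$\log(X_1X_0)$, is a multiple of it. So $b$ and the normalized elements $h$ are
unique. It is shown in \cite{EF} that the normalizations are always possible and
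that the three maps are involutions. We do not need these facts, since we will
exhibit $b$ and the normalized $h$.

\subsection{The double shuffle relations}\label{sect:ds}

\subsubsection{The de Rham side}

The algebra $\W:=\kk\oplus\V e_1$ is topologically free on the elements $e_0^ne_1$,
$n\geq0$. The harmonic coproduct is the algebra morphism
$\Delta^{\mathcal W}:\W\to\W\otimes\W$ given by
\begin{equation}\label{eq:Delta}
\Delta^{\mathcal W}(e_0^ne_1)=e_0^ne_1\otimes1+1\otimes e_0^ne_1
-\sum_{i+j=n-1}e_0^ie_1\otimes e_0^je_1 .
\end{equation}
Let $\M:=\V/\V e_0$, and let $[v]$ be the class of $v\in\V$. The map $w\mapsto[w]$ is
a bijection $\W\to\M$. It transports $\Delta^{\mathcal W}$ to a coproduct
$\Delta^{\mathcal M}$ on $\M$. For $v\in\V$, set
$$
f_v(t):=\sum_{n\geq1}(v|e_0^{n-1}e_1)\,t^n/n .
$$
The series $\exp f_g(t)$ is denoted $\Gamma_g^{-1}(-t)$ in \cite{EF}.

\begin{defn}(\cite{R})
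(a) $\dmr$ consists of the $a\in\mathfrak G$ such that $(a|e_0e_1)=0$ and
$m:=[a+f_a(e_1)]$ satisfies $\Delta^{\mathcal M}(m)=m\otimes[1]+[1]\otimes m$.

(b) For $\mu\in\kk$, $\DMR_\mu(\kk)$ consists of the $g\in\mathcal G$ such that
$(g|e_0e_1)=\mu^2/24$ and $m:=[e^{f_g(e_1)}g]$ satisfies
$\Delta^{\mathcal M}(m)=m\otimes m$.
\end{defn}

\subsubsection{The Betti side}

Let $\W^{\B}:=\kk\oplus\V^{\B}(X_1-1)$. Since
$\V^{\B}=\kk\langle\langle X_0-1,X_1-1\rangle\rangle$, this algebra is topologically
generated by the elements $Y_n:=X_0^n(1-X_1)$, $n\geq0$. Its coproduct is the
algebra morphism $\Delta^{\mathcal W,\B}$ such that
\begin{equation}\label{eq:Delta:B}
X_1\mapsto X_1\otimes X_1,\qquad
Y_n\mapsto Y_n\otimes1+1\otimes Y_n+\sum_{i=1}^{n-1}Y_i\otimes Y_{n-i}\quad(n\geq1).
\end{equation}
As above, it is transported to a coproduct $\Delta^{\mathcal M,\B}$ on
$\M^{\B}:=\V^{\B}/\V^{\B}(X_0-1)=\V^{\B}/\V^{\B}\xi_0$. For $g\in\V^{\B}$, one defines
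$f_g$ by replacing $e_0,e_1$ with $\xi_0,\xi_1$.

\begin{defn}(\cite{EF3})
$\DMR^{\B}(\kk)$ consists of the pairs $(g,\lambda)\in\mathcal G^{\B}\times\kk^\times$
such that $\lambda^2=1+24(g|\xi_0\xi_1)$ and $m:=[e^{f_g(\xi_1)}g]$ satisfies
$\Delta^{\mathcal M,\B}(m)=m\otimes m$.\footnote{In \cite{EF}, Def.~0.25, the
correction factor is printed with $\log X_0$. We read this as $\log X_1$, in line
with the de Rham case. With $\log X_0$, the degree $2$ part of the condition would
force $\lambda^2=1$, which is incompatible with the bitorsor structure of
\cite{EF}, Lem.~0.26.}
\end{defn}

\subsection{Summary of the results}\label{sect:results}

\begin{thm}\label{thm:main}
(a) (\S\ref{sect:lie}) If $a\in\dmr$, then
$$
[a,e_0]+[s(a),e_\infty]=0 .
$$

(b) (\S\ref{sect:schemes}) If $\mu\in\kk$ and $g\in\DMR_\mu(\kk)$, then
$$
\Ad_g(e_0)*_\mu\Ad_h(e_\infty)=e_0+e_\infty,\qquad\text{where }h=e^{\mu e_1/2}s(g).
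$$

(c) (\S\ref{sect:betti}) If $(g,\lambda)\in\DMR^{\B}(\kk)$, then
$$
X_1^\lambda\Ad_g(X_0^\lambda)=\Ad_h((X_1X_0)^\lambda),\qquad
\text{where }h=X_1^{\lambda/2}\sigma(g)X_1^{-1/2}.
$$
\end{thm}

This contains the main theorem of \cite{EF}, which consists of Cor.~0.31 and
Thms.~0.33 and 0.34 there.

\begin{cor}\label{cor:main}
For every $\mu\in\kk$, one has
$$
\dmr\subset\mathfrak G_\inert,\qquad
\DMR_\mu(\kk)\subset\mathcal G^\mu_\inert,\qquad
\DMR^{\B}(\kk)\subset(\mathcal G^{\B}\rtimes\kk^\times)_\inert .
$$
These subsets are fixed pointwise by $\mathrm{Lie}\Theta$, $\Theta^\mu$ and
$\Theta^{\B}$ respectively, hence are stable under them. In particular,
$\DMR_0(\kk)$ is contained in $\mathcal G_\inert$ and stable under $\Theta$.
\end{cor}

\begin{proof}
The three identities are those required by Defs.~\ref{def:inert} and
\ref{def:inert:B}, with $b=s(a)$. Since $\log g$ has no linear part, both elements
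$h$ are normalized. As $s$ and $\sigma$ are involutions fixing $e_1$ and $X_1$, one
has $s(b)=a$ in case (a), $e^{-\mu e_1/2}s(h)=g$ in case (b), and
$X_1^{-\lambda/2}\sigma(h)X_1^{1/2}=g$ in case (c).
\end{proof}

For completeness we also derive the application to Kashiwara--Vergne theory, for
which \cite{EF}, Thm.~0.38 relies on \cite{S1}. For $a\in\mathfrak G$, let $d_a$ be
the derivation $e_0\mapsto0$, $e_1\mapsto[e_1,a]$. We realize $\krv$ on the
generators $e_\infty,e_1$.

\begin{cor}\label{cor:kv} (\S\ref{sect:kv})
The map $a\mapsto d_a$ is an injection $\dmr\hookrightarrow\krv$. It takes the Ihara
bracket $\langle a,b\rangle=[a,b]+d_a(b)-d_b(a)$ to the commutator.
\end{cor}

\subsection{Relationship with earlier proofs}\label{sect:earlier}

Our contribution is the proof, not the statements. Thm.~\ref{thm:main}(a) is
\cite{S2}, Cor.~1 and \cite{Ren}, Thm.~1.4. Parts (b) and (c) can be deduced from it
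by the torsor arguments of \cite{EF}, Part 5.

Two ideas used below are already in \cite{Ren}. The first is that the harmonic
antipode is governed by the shuffle antipode and the exchange
$e_0\leftrightarrow e_\infty$ ({\it loc.~cit.}, Props.~2.3--2.7). The second is that
the vanishing of $[a,e_0]+[s(a),e_\infty]$ can be tested on words in $e_0,e_\infty$
with prescribed first and last letters ({\it loc.~cit.}, Lems.~2.8 and 2.10). The
simplifications are as follows.

(i) The computation of the harmonic antipode on generators, on words and on Lie
elements is replaced by one telescoping sum (Lem.~\ref{lem:pairing}). The harmonic
antipode itself is not needed.

(ii) The comparison of coefficients is replaced by a congruence modulo
$e_\infty\V+\V e_0$. The correction term is removed by a single shuffle product
(Lem.~\ref{lem:words}).

(iii) In this form the argument does not require the relations to be linear. It
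applies to group-like elements for every $\mu$, invertible or not, and to the Betti
coproduct. None of the theorems of \cite{R,Dr,F,EF3} listed above is used, nor even
the fact that $\DMR_0(\kk)$ is a group.

We neither use nor reprove the descriptions of $\DMR_0(\kk)$ as a stabilizer
(\cite{EF}, Thms.~0.27--0.29), which are intermediate steps of the original proof.

\subsection{Organization of the text}

\S\ref{sect:words} contains a lemma on Lie polynomials. Parts (a), (b), (c) of
Thm.~\ref{thm:main} are proved in \S\S\ref{sect:lie}, \ref{sect:schemes},
\ref{sect:betti} respectively. Cor.~\ref{cor:kv} is proved in \S\ref{sect:kv}.

\section{A congruence in free algebras}\label{sect:words}

In this section, $A:=\kk\langle\langle x,z\rangle\rangle$ and $I:=zA+Ax$. We write
$\equiv$ for congruence modulo the submodule $I$. Call a word {\it admissible} if it
begins with $x$ and ends with $z$. Two series are congruent if and only if they have
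the same constant term and the same coefficients on admissible words. In particular,
$I$ is closed, and a congruence can be read degree by degree.

Recall that a Lie series $E$ is primitive. This means that $(E|u\sh v)=0$ for all
nonempty words $u,v$, where $\sh$ is the shuffle product (\cite{Reu}, Thm.~3.1).

\begin{lem}\label{lem:words}
Let $E\in A$ be a homogeneous Lie polynomial of degree $n\geq2$. Let $c\in\kk$, with
$c=0$ if $n\leq3$. If $E\equiv c(x+z)^n$, then $c=0$ and $E=0$.
\end{lem}

\begin{proof}
Each admissible word of length $n$ has coefficient $c$ in $E$. If $n\geq4$, then
$xz\sh x^{n-3}z$ is a sum of $\binom n2$ such words, so $\binom n2c=0$. Hence $c=0$ in
all cases.

The rest is the usual shuffle regularization (cf.\ \cite{IKZ}). Let $w$ be a word of
length $n$ which begins with exactly $i$ letters $z$ and ends with exactly $j$
letters $x$. We show $(E|w)=0$ by induction on $i+j$. If $i+j=0$, then $w$ is
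admissible. If $j>0$, write $w=w'x$. Then $w'\sh x$ is the sum of $jw$ and of words
with a smaller value of $i+j$, so $j(E|w)=0$. If $i>0$, write $w=zw'$ and use
$z\sh w'$ in the same way.
\end{proof}

\section{Inclusion of $\dmr$ in $\mathfrak G_\inert$}\label{sect:lie}

We construct a map which vanishes on the image of $\Delta^{\mathcal M}$
(\S\ref{sect:pairing}) and deduce Thm.~\ref{thm:main}(a) (\S\ref{sect:proof:a}). We
use \S\ref{sect:words} with $A=\V$ and $(x,z)=(e_0,e_\infty)$, so that
$I=e_\infty\V+\V e_0$.

\subsection{The map $\beta$}\label{sect:pairing}

Let $\tau$ be the composition of $s$ with the anti-automorphism $e_i\mapsto-e_i$ of
$\V$. It is an anti-automorphism, and
$$
\tau(e_0)=-e_\infty,\qquad\tau(e_1)=-e_1,\qquad
\tau(a)=-s(a)\ \ (a\in\mathfrak G),\qquad\tau(g)=s(g)^{-1}\ \ (g\in\mathcal G).
$$
Since $\tau(\V e_0)=e_\infty\V$, there is a well-defined linear map
$$
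\beta:\M\otimes\M\to\V/I,\qquad[p]\otimes[q]\mapsto\tau(p)\,e_1\,q \bmod I .
$$

\begin{lem}\label{lem:pairing}
One has $\beta\circ\Delta^{\mathcal M}=0$.
\end{lem}

\begin{proof}
The formula $v\triangleleft(p\otimes q):=\tau(p)vq$ makes $\V$ a right module over
$\V\otimes\V$. We must show that $e_1\triangleleft\Delta^{\mathcal W}(w)\equiv0$ for
$w\in\W$. For $w=1$, this is $e_1=-e_\infty-e_0\equiv0$. Put
$\bar e:=\tau(e_0)=e_0+e_1$. Then $\tau(e_0^ie_1)=-e_1\bar e^{\,i}$, so
\eqref{eq:Delta} gives
$$
e_1\triangleleft\Delta^{\mathcal W}(e_0^ne_1)
=e_1\Big(-\bar e^{\,n}+e_0^n+\sum_{i+j=n-1}\bar e^{\,i}(\bar e-e_0)e_0^j\Big)e_1=0,
$$
because the sum telescopes. As $\Delta^{\mathcal W}$ is multiplicative,
$e_1\triangleleft\Delta^{\mathcal W}(w)=0$ for every nonempty product $w$ of the
generators $e_0^ne_1$.
\end{proof}

\begin{rem}
In terms of the harmonic antipode $S_*$, the computation says that
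$e_1S_*(w)=\tau(w)e_1$ for $w\in\W$. This is equivalent to \cite{Ren}, Prop.~2.3. An
identity of the same shape for the reversal of words appears in \cite{KM}, \S1.1.
\end{rem}

\subsection{Proof of Thm.~\ref{thm:main}(a)}\label{sect:proof:a}

Let $a\in\dmr$ and $m=[a+f_a(e_1)]$. By Lem.~\ref{lem:pairing}, $\beta$ vanishes on
$m\otimes[1]+[1]\otimes m$. This gives the last congruence in
$$
[a,e_0]+[s(a),e_\infty]\equiv-e_0a+s(a)e_\infty\equiv e_1a-s(a)e_1
\equiv-e_1\big(f_a(e_1)+f_a(-e_1)\big).
$$
The left-hand side is a Lie series with no linear part. The right-hand side is a
power series in $e_1=-x-z$, divisible by $e_1^4$ because $f_a\in t^3\kk[[t]]$. By
Lem.~\ref{lem:words}, each homogeneous component of the left-hand side is zero.
\qed

\section{Inclusion of $\DMR_\mu(\kk)$ in $\mathcal G^\mu_\inert$}\label{sect:schemes}

In \S\ref{sect:criterion}, we give a criterion for the preservation of inertia, in
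the setting of \S\ref{sect:words}. We apply it to $\DMR_\mu(\kk)$ in
\S\ref{sect:proof:b}, and to $\DMR^{\B}(\kk)$ in \S\ref{sect:betti}.

\subsection{A criterion}\label{sect:criterion}

\begin{prop}\label{prop:criterion}
Let $\mu\in\kk$ and $F\in t+\mu^2t^3/24+t^4\kk[[t]]$. Let $y\in A$ be a Lie series with
linear part $-x-z$, and let $g,g'\in A$ be exponentials of Lie series. If
$(g')^{-1}F(y)g\equiv0$, then
\begin{equation}\label{eq:criterion}
y*_\mu\Ad_g(x)*_\mu\Ad_{e^{\mu y/2}g'}(z)=0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the Lie series
$$
u:=(y/2)*_\mu\Ad_g(x),\qquad v:=(-\Ad_{g'}(z))*_\mu(-y/2).
$$
One has $(y/2)*_\mu u=y*_\mu\Ad_g(x)$ and $(y/2)*_\mu v=-\Ad_{e^{\mu y/2}g'}(z)$. So it
suffices to show that $E:=u-v$ is zero. Note that $E$ has no linear part.

Set $\eta(t):=\sum_{k\geq1}\mu^{k-1}t^k/k!$, so that $e^{\mu t}=1+\mu\eta(t)$. Then
$$
\eta(p*_\mu q)=\eta(p)+\eta(q)+\mu\,\eta(p)\eta(q).
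$$
This is clear when $\mu$ is an indeterminate, and follows in general by
specialization. Now $\eta(\Ad_g(x))g=g\eta(x)$ lies in $Ax$, and
$(g')^{-1}\eta(-\Ad_{g'}(z))=\eta(-z)(g')^{-1}$ lies in $zA$. Therefore
$$
(g')^{-1}\eta(u)g\equiv(g')^{-1}\eta(y/2)g,\qquad
(g')^{-1}\eta(v)g\equiv(g')^{-1}\eta(-y/2)g .
$$
Set $D(t):=F(t)-\eta(t/2)+\eta(-t/2)$. By the assumption on $F$, one has
$D\in t^4\kk[[t]]$. The two congruences give
\begin{equation}\label{eq:lowest}
(g')^{-1}\big(\eta(u)-\eta(v)+D(y)\big)g\equiv(g')^{-1}F(y)g\equiv0 .
\end{equation}

Suppose that $(E,D)\neq(0,0)$. Let $n\geq2$ be the lowest degree in which $E$ or $D$ is
nonzero, and let $E_n$ and $ct^n$ be their components of degree $n$. Thus $c=0$ if
$n\leq3$. For $k\geq2$, the series $u^k-v^k=\sum_{i+j=k-1}u^iEv^j$ has only terms of
degree $>n$. As $g$ and $g'$ have constant term $1$, the degree $n$ part of
\eqref{eq:lowest} is
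$$
E_n+c(-x-z)^n\equiv0 .
$$
Lem.~\ref{lem:words} gives $c=0$ and $E_n=0$, a contradiction.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}(b)}\label{sect:proof:b}

Let $g\in\DMR_\mu(\kk)$ and $m=[e^{f_g(e_1)}g]$. By Lem.~\ref{lem:pairing},
$\beta(m\otimes m)=0$. This means that
$$
s(g)^{-1}F(e_1)g\equiv0,\qquad\text{where}\quad F(t):=t\,e^{f_g(t)+f_g(-t)} .
$$
One has $F(t)=t+(g|e_0e_1)t^3+O(t^5)$ and $(g|e_0e_1)=\mu^2/24$. So
Prop.~\ref{prop:criterion} applies with $(x,y,z)=(e_0,e_1,e_\infty)$ and $g'=s(g)$.
Since $-e_1=e_0+e_\infty$, \eqref{eq:criterion} is the stated identity. \qed

\begin{rem}
The proof also gives $D=0$, that is,
$\Gamma_g(t)\Gamma_g(-t)=(\mu t/2)/\sinh(\mu t/2)$. This is Euler's evaluation of the
even zeta values, a known consequence of the double shuffle relations. Here it is
obtained along the way and is not needed as an input.
\end{rem}

\section{Inclusion of $\DMR^{\B}(\kk)$ in
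$(\mathcal G^{\B}\rtimes\kk^\times)_\inert$}\label{sect:betti}

We prove the Betti counterpart of Lem.~\ref{lem:pairing} (\S\ref{sect:pairing:B}),
then apply Prop.~\ref{prop:criterion} again (\S\ref{sect:proof:c}). Set
$$
Z:=X_1^{1/2}X_0X_1^{1/2},\qquad x:=\xi_0,\qquad y:=\xi_1,\qquad
z:=\sigma(\xi_0)=-\log Z .
$$
The element $z$ is a Lie series with linear part $-\xi_0-\xi_1$. Hence
$\V^{\B}=\kk\langle\langle x,z\rangle\rangle$, the Lie series in $x,z$ are the same as
those in $\xi_0,\xi_1$, and $y$ has linear part $-x-z$. We use \S\ref{sect:words} with
$A=\V^{\B}$ and these generators.

\subsection{The map $\beta^{\B}$}\label{sect:pairing:B}

Let now $\tau$ be the composition of $\sigma$ with the anti-automorphism
$\xi_i\mapsto-\xi_i$ of $\V^{\B}$. Then
$$
\tau(x)=-z,\qquad\tau(y)=-y,\qquad\tau(X_0)=Z,\qquad
\tau(g)=\sigma(g)^{-1}\ \ (g\in\mathcal G^{\B}).
$$
Set $\delta:=X_1^{1/2}-X_1^{-1/2}$. Since $\tau(Ax)=zA$, there is a well-defined
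linear map
$$
\beta^{\B}:\M^{\B}\otimes\M^{\B}\to\V^{\B}/I,\qquad
[p]\otimes[q]\mapsto\tau(p)\,\delta\,q\bmod I .
$$

\begin{lem}\label{lem:pairing:B}
One has $\beta^{\B}\circ\Delta^{\mathcal M,\B}=0$.
\end{lem}

\begin{proof}
Define $\triangleleft$ as in the proof of Lem.~\ref{lem:pairing}. As there, it
suffices to show that $\delta\equiv0$ and that
$\delta\triangleleft\Delta^{\mathcal W,\B}(Y_n)=0$ for $n\geq0$. Since $X_0\in1+Ax$ and
$Z\in1+zA$, the first claim follows from
$$
X_1^{1/2}\equiv X_1^{1/2}X_0=ZX_1^{-1/2}\equiv X_1^{-1/2}.
$$
The case $n=0$ of the second claim follows from
$\delta\triangleleft(X_1\otimes X_1)=X_1^{-1}\delta X_1=\delta$.

Let $n\geq1$ and put $T_i:=Z^iX_1^{1/2}X_0^{n-i}$. Then
$Z^iX_1^{-1/2}X_0^{n-i}=T_{i-1}$. Moreover $\tau(Y_i)=(1-X_1^{-1})Z^i$ and
$\delta=-X_1^{-1/2}(1-X_1)=(1-X_1^{-1})X_1^{1/2}$. So \eqref{eq:Delta:B} gives
\[
\delta\triangleleft\Delta^{\mathcal W,\B}(Y_n)
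=(1-X_1^{-1})\Big(-T_{n-1}+T_0+\sum_{i=1}^{n-1}(T_i-T_{i-1})\Big)(1-X_1)=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}(c)}\label{sect:proof:c}

Let $(g,\lambda)\in\DMR^{\B}(\kk)$ and $m=[e^{f_g(y)}g]$. By Lem.~\ref{lem:pairing:B},
$\beta^{\B}(m\otimes m)=0$. This means that
$$
\sigma(g)^{-1}F(y)g\equiv0,\qquad\text{where}\quad
F(t):=(e^{t/2}-e^{-t/2})\,e^{f_g(t)+f_g(-t)} .
$$
One has $F(t)=t+(1/24+(g|\xi_0\xi_1))t^3+O(t^5)=t+\lambda^2t^3/24+O(t^5)$. So
Prop.~\ref{prop:criterion} applies with $\mu=\lambda$ and $g'=\sigma(g)$. Applying
$p\mapsto e^{\lambda p}$ to \eqref{eq:criterion} gives
$$
X_1^\lambda\Ad_g(X_0^\lambda)=\Ad_{X_1^{\lambda/2}\sigma(g)}(Z^\lambda).
$$
This is the stated identity, because $Z=\Ad_{X_1^{-1/2}}(X_1X_0)$. \qed

\section{Inclusion of $\dmr$ in the Kashiwara--Vergne Lie algebra}\label{sect:kv}

This section proves Cor.~\ref{cor:kv}. Let $\tr$ be the projection of $\V$ onto its
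quotient by the closed span of commutators. For $p\in\V$ without constant term, write
$p=\partial_\infty(p)e_\infty+\partial_1(p)e_1$. Following \cite{AT}, $\krv$ consists
of the derivations $e_\infty\mapsto[e_\infty,u]$, $e_1\mapsto[e_1,v]$, with $u,v$ Lie
series, which annihilate $e_\infty+e_1$ and satisfy
\begin{equation}\label{eq:div}
\tr\big(\partial_\infty(u)e_\infty+\partial_1(v)e_1\big)
=\tr\big(f(e_\infty+e_1)-f(e_\infty)-f(e_1)\big)
\end{equation}
for some $f\in\kk[[t]]$. The next lemma is a form of the cyclic property of Carr and
Schneps (\cite{CS}).

\begin{lem}\label{lem:trace}
If $a=a_0e_0+a_1e_1$ belongs to $\dmr$, then
$\tr(a_1e_1)=\tr\big(f_a(e_0+e_1)-f_a(e_0)-f_a(e_1)\big)$.
\end{lem}

\begin{proof}
By \eqref{eq:Delta}, the series
$$
P(t):=1-\sum_{n\geq1}t^ne_0^{n-1}e_1=(1-te_0)^{-1}\big(1-t(e_0+e_1)\big)
$$
is group-like for $\Delta^{\mathcal W}$. So the coefficients $p_n$ of
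$-\log P(t)=\sum_{n\geq1}p_nt^n$ are primitive. Each $p_n$ equals $e_0^{n-1}e_1$ plus
words containing $e_1$ at least twice, so the $p_n$ freely generate $\W$.

The primitive elements of a free algebra on primitive generators are the Lie series
(\cite{Reu}, Thm.~3.1). Hence the primitive element $w:=a_1e_1+f_a(e_1)$ is the sum of
a series $\sum_nc_np_n$ and of iterated commutators of the $p_n$. The coefficient of
$e_0^{n-1}e_1$ shows that $c_n=(a|e_0^{n-1}e_1)$. The factorization of $P(t)$ and the
Campbell--Baker--Hausdorff formula give $\tr(p_n)=\tr((e_0+e_1)^n-e_0^n)/n$. Therefore
$\tr(w)=\tr(f_a(e_0+e_1)-f_a(e_0))$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:kv}]
Let $a\in\dmr$. The derivation $d_a$ annihilates $e_\infty+e_1=-e_0$. By
Thm.~\ref{thm:main}(a),
$$
d_a(e_\infty)=[e_0+e_\infty,a]=[e_\infty,a-s(a)].
$$
So we may take $u=a-s(a)$ and $v=a$. Since $s(a)=s(a_0)e_\infty+s(a_1)e_1$, the
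left-hand side of \eqref{eq:div} is $\tr(a-s(a)+s(a_1e_1))$. This equals
$\tr(s(a_1e_1))$, because $\tr$ vanishes on $\mathfrak G$. Applying $s$ to
Lem.~\ref{lem:trace} gives \eqref{eq:div} with $f=f_a$.

The map $a\mapsto d_a$ is injective, since no nonzero element of $\mathfrak G$ commutes
with $e_1$. Finally, $[d_a,d_b]$ and $d_{\langle a,b\rangle}$ both annihilate $e_0$, and
they agree on $e_1$ by the Jacobi identity.
\end{proof}

\end{document}
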